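\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Exceptional extensions over arbitrary fields]{Exceptional extensions of Virasoro vertex operator algebras over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extensions of types $E_6$ and $E_8$ of the Virasoro vertex operator algebra $L(c_{p,q},0)$, where $p=12$ or $30$, are studied over an arbitrary field. For each $q$ and all but finitely many primes $\ell$, the extension is shown to exist in characteristic $\ell$ if and only if both $q$ and $\ell$ are congruent to $\pm1$ modulo $p$. It is unique whenever it exists.
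\end{abstract}
\maketitle

\section{Introduction}

The modular invariants of the Virasoro minimal models follow an ADE pattern \cite{CIZ}, and it is a basic problem to realize them by vertex operator algebras. For coprime integers $p,q\geq2$, put
\[
t=\frac qp,\qquad c=c_{p,q}=13-6t-6t^{-1},\qquad h_s=\frac{(s^2-1)t}{4}-\frac{s-1}{2}.
\]
Let $E=\{1,7\}$ if $p=12$, and $E=\{1,11,19,29\}$ if $p=30$. The corresponding nonzero weights are the integers $h_7=q-3$, and $h_{11}=q-5$, $h_{19}=3q-9$, $h_{29}=7q-14$. For the types $E_6$ and $E_8$, the problem is to find a simple vertex operator algebra structure on
\[
U_\F=\bigoplus_{s\in E}L_\F(c,h_s)
\]
which extends $L_\F(c,0)$. Here $\F$ is the ground field.

For $\F=\C$, the unitary cases $q=p\pm1$ were settled in \cite{KL} for conformal nets and in \cite{DL} for vertex operator algebras. Using the construction of \cite{BFL}, Ai, Dong and Lin \cite{ADL} proved existence and uniqueness for the four series $q\equiv\pm1\pmod p$. Over $\C$ this congruence can be removed by applying Galois conjugation to a theorem of Kirillov and Ostrik \cite{KO}. We record this in Proposition \ref{zero} as a starting point and claim no novelty for it. Recent related work over $\C$ includes \cite{CGY} and \cite{LQY}.

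Vertex algebras also make sense in positive characteristic \cite{B}, where the Virasoro case has been studied in \cite{DR}, \cite{JLM}. We know of no earlier result on the exceptional extensions in that setting. In this paper we extend the theorems of \cite{ADL} to positive characteristic and find the exact conditions under which they hold.

\begin{theorem}\label{main}
Let $p\in\{12,30\}$ and let $q\geq2$ be coprime to $p$. There is an integer $\ell_0$ such that the following holds for every field $\F$ whose characteristic $\ell$ is $0$ or larger than $\ell_0$. The space $U_\F$ has a simple vertex operator algebra structure extending $L_\F(c,0)$ if and only if $\ell=0$ or
\begin{equation}\label{good}
q\equiv\pm1\pmod p\qquad\text{and}\qquad \ell\equiv\pm1\pmod p,
\end{equation}
with independent signs. The structure is then unique up to a unique isomorphism fixing the conformal vector.
\end{theorem}

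So the four series of \cite{ADL} are exactly the ones that survive in large characteristic. Each survives for a set of primes of density $1/2$ (type $E_6$) or $1/4$ (type $E_8$). This cannot be seen by clearing finitely many denominators: when (\ref{good}) fails, the obstruction we find lies in a degree of order $\ell$ or $\ell^2$. We do not compute $\ell_0$, but we show that it cannot be independent of $q$ (Remark \ref{bound}).

The main step is an integrality theorem for the degenerate field of weight $h_2$. It holds for all $p\geq4$ and $q\geq3$, with the explicit bound $\ell>10pq$ (Theorem \ref{integral}). The proof uses quadratic exchange relations, an idea used over $\C$ in \cite{FJMMT} to construct monomial bases. It also uses the standard way of counting the valuations of hypergeometric coefficients, as in \cite{Ch}, \cite{FGM}.

Section 2 collects the facts we need about intertwining operators and hypergeometric series. Section 3 constructs the extensions. Section 4 proves that they are unique, and that they do not exist when (\ref{good}) fails.

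\section{Preliminaries}

\subsection{Virasoro vertex operator algebras over a field}
Let $\F$ be a field of characteristic different from $2$. As in \cite{DR}, a vertex operator algebra over $\F$ is a $\Z$-graded vertex algebra with a conformal vector, such that $L_0$ acts in degree $n$ as the scalar $n$. The grading is part of the structure, and ideals and isomorphisms are graded. The module $L_\F(c,h)$ is the quotient of the Verma module by the radical of its contravariant form $(\,,\,)$. We write $v_s$ for the highest weight vector of $L_\F(c,h_s)$, so that $(v_s,v_s)=1$.

Grade $U_\F$ by placing $v_s$ in degree $h_s$. An \emph{extension structure} on $U_\F$ is a vertex operator algebra structure with vacuum $v_1$, conformal vector $L_{-2}v_1$ and the given Virasoro action. Its \emph{structure constants} are
\[
C_{ab}^d=(v_d,Y(v_a,1)v_b),\qquad a,b,d\in E.
\]
An isomorphism of extension structures which fixes the conformal vector is a \emph{rescaling} $v_s\mapsto\mu_sv_s$ with $\mu_1=1$.

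\begin{lemma}\label{simple}
Assume that the $h_s$, $s\in E$, are distinct in $\F$. An extension structure is determined by its structure constants. It is simple if and only if $C_{aa}^1\neq0$ for all $a\in E$.
\end{lemma}

\begin{proof}
The vectors $v_a$ and $L_{-2}v_1$ generate the algebra. The relation
\begin{equation}\label{primary}
[L_m,Y(v_a,z)]=\bigl(z^{m+1}\partial_z+(m+1)h_az^m\bigr)Y(v_a,z)
\end{equation}
expresses each matrix element of $Y(v_a,z)$ as a multiple of some $C_{ab}^d$. This gives the first assertion.

A nonzero ideal contains some $v_a$, and so contains $v_1$ if $C_{aa}^1\neq0$. Conversely, $L_{-1}v_1=0$ gives $(h_a-h_b)C_{ab}^1=0$. Hence if $C_{aa}^1=0$, no vector $(v_a)_my$ has a nonzero component of degree $0$. The ideal generated by $v_a$ is spanned by the divided translates $((v_a)_my)_{-n-1}v_1$ with $n\geq0$, so it is proper.
\end{proof}

\subsection{Intertwining operators}
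In this subsection, the next one and Section 3.2, we let $p\geq4$ and $q\geq3$ be any coprime integers and $\ell>10pq$ a prime. Put $R=\Z_{(\ell)}$. Note that $(1-z)^y\in R[[z]]$ for $y\in R$.

A \emph{label} is an integer $s$ with $1\leq s\leq p-1$. For a label $s$, the number $P_s=st-1$ is a unit of $R$. Put
\[
W^s=L_\Q(c,h_s),\qquad M^s=\N v_s\subset W^s,
\]
where $\N$ is the $R$-algebra generated by the $L_{-m}$, $m\geq1$. The lattice $M^s$ is stable under all $L_m$. We write $[w]_n$ for the component of $w$ of level $n$, that is, of weight $h_s+n$, and $L_{-1}^{(m)}$ for $L_{-1}^m/m!$.

Call $(a,b,d)$ \emph{admissible} if $a+b+d$ is odd and $|a-b|<d<\min(a+b,2p-a-b)$. By \cite{W}, a nonzero intertwining operator $\Y$ from $W^a\otimes W^b$ to $W^d$ exists exactly in this case, and it is unique up to a scalar. We always normalize it by
\[
\Y(v_a,z)v_b=\sum_{n\geq0}u_nz^{h_d-h_a-h_b+n},\qquad u_0=v_d.
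\]
The commutator and iterate formulas have coefficients in $R$, and give the following two facts.
\begin{itemize}
\item[(W1)] We have $(u_n,M^d)\subset R$.
\item[(W2)] For homogeneous $X,X'\in\N$ there is a polynomial $\pi_{X,X'}\in R[\eta]$, depending on $a,b$ but not on $d$ or $n$, such that
\[
[\Y(Xv_a,1)X'v_b]_n\in\pi_{X,X'}(h_d+n)\,u_n+\sum_{j<n}\N u_j.
\]
\end{itemize}
In particular, if $u_0,\dots,u_n\in M^d$, then $\Y$ maps $M^a\otimes M^b$ into $M^d$ in all levels up to $n$. If this holds for every $n$, we call $\Y$ \emph{integral}.

For labels $d=s\pm1$, let $\Phi_{ds}(z)=\Y(v_2,z)$ be the operator from $W^s$ to $W^d$, and write $u_n^{ds}$ for its vectors $u_n$. Thus $u_n^{21}=L_{-1}^{(n)}v_2$. Put
\[
x_{ds}=(d-s)P_s=h_d-h_{2s-d},\qquad \beta_{ds}=h_d-h_s-h_2=\tfrac12(1-t+x_{ds}).
\]
The relation $(L_{-1}^2-tL_{-2})v_2=0$ gives
\begin{equation}\label{bpz}
n(n+x_{ds})\,u_n^{ds}\in\sum_{j<n}\N u_j^{ds}.
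\end{equation}
It also gives the hypergeometric equation for four-point functions \cite[Chapter 8]{DMS}. Writing $F={}_2F_1$, we have for admissible $(a,d,a')$
\begin{equation}\label{block}
\sum_{m\geq0}(v_{a'},\Y(v_a,1)u_m^{ds})\,z^m=(1-z)^{(a-1)t/2}F(\alpha_+,\alpha_-;1+x_{ds};z),
\end{equation}
where $\alpha_\pm=\frac12(1+x_{ds}+P_a\pm P_{a'})$.

For labels with $|d-s|=|s-b|=1$, define
\[
G^n_{dsb}(z)=\sum_{m\geq0}[\Phi_{ds}(1)u_m^{sb}]_n\,z^m,\qquad G^0_{dsb}=\psi_{dsb}\,v_d.
\]
Put $F_{\kappa,x}=F(\kappa,\kappa+x;1+x;z)$. By (\ref{block}) and Euler's transformation,
\begin{equation}\label{psi}
\begin{split}
\psi_{dsb}&=(1-z)^{t/2}\qquad\text{if }d\neq b,\\
\psi_{bsb}&=(1-z)^{t/2}F_{t,x}=(1-z)^{-2h_2}F_{1-t,x},\qquad x=x_{sb}.
\end{split}
\end{equation}
We also use Gauss's quadratic transformation
\begin{equation}\label{quad}
F(\alpha,\kappa;\gamma;z)=(1+z)^{-\alpha}\sum_{m\geq0}\frac{(\alpha)_{2m}}{m!\,(\gamma)_m}\frac{z^m}{(1+z)^{2m}},\qquad\gamma=1+\alpha-\kappa.
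\end{equation}

A polynomial $A$, possibly zero, is called \emph{$N$-palindromic} if $z^NA(1/z)=A(z)$. The polynomials in the next lemma have coefficients in $W^d$.

\begin{lemma}\label{exchange}
Let $n\geq1$.
\begin{enumerate}
\item If $d\neq b$, then $(1-z)^{-t/2}G^n_{dsb}$ is an $n$-palindromic polynomial. Its coefficients pair with $M^d$ into $R$.
\item Let $d=1$ and $g=0$, or $d=p-1$ and $g=q-2$. Then $(1-z)^{2h_2}G^n_{dsd}$ is an $(n+g)$-palindromic polynomial.
\item Let $1<d<p-1$. Put $G_\pm=G^n_{d,d\pm1,d}$, $f_\pm=F_{1-t,\pm P_d}$ and $\beta_\pm=\beta_{d\pm1,d}$. There are an $n$-palindromic polynomial $A$ with $A(1)=0$ and an $(n-1)$-palindromic polynomial $B$ such that, for both signs,
\begin{equation}\label{AB}
(1-z)^{2h_2}G_\pm=Af_\pm+(1-z)B\,(z\partial_z+\beta_\pm)f_\pm.
\end{equation}
Moreover,
\begin{equation}\label{wronsk}
P_d\,B=(1-z)^{-t/2}(f_-G_+-f_+G_-).
\end{equation}
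\end{enumerate}
\end{lemma}

\begin{proof}
The pairing of $\Phi_{ds}(z_1)\Phi_{sb}(z_2)v_b$ with $L_{-m_1}\cdots L_{-m_k}v_d$ is obtained from its pairing $\Psi$ with $v_d$ by applying the operators
\[
\cL_m=\sum_{i=1,2}\bigl(z_i^{m+1}\partial_i+(m+1)h_2z_i^m\bigr),\qquad m\geq1.
\]
These pairings determine the vector. Let $S$ be the ring of symmetric polynomials in $z_1,z_2$. Each $\cL_m$ preserves every space $(z_1z_2)^\beta(z_1-z_2)^\delta S$, and it does so over $R$ when $\beta,\delta\in R$.

In case (1) we have $\Psi=(z_1z_2)^{\beta_{sb}}(z_1-z_2)^{t/2}$. In case (2) we have $1-t+x_{sd}=-g$, so $F_{1-t,x_{sd}}$ is $g$-palindromic by (\ref{quad}). Hence $\Psi\in(z_1z_2)^{-g/2}(z_1-z_2)^{-2h_2}S$. Comparing degrees proves (1) and (2).

In case (3), $\Psi=(z_1-z_2)^{-2h_2}\phi$, where $\phi=z^{\beta_\pm}f_\pm(z)$ and $z=z_2/z_1$. Put $\Theta=z_1\partial_1+z_2\partial_2$ and $\nabla=\frac12(z_1-z_2)(z_2\partial_2-z_1\partial_1)$. For both signs we have $\Theta\phi=0$, and the hypergeometric equation reads
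\[
\nabla^2\phi=(\tfrac12-t)(z_1+z_2)\nabla\phi+\tfrac14\bigl(P_d^2-(1-t)^2\bigr)(z_1-z_2)^2\phi.
\]
Let $I\subset S$ be the ideal of polynomials vanishing at $z_1=z_2$. After the factor $(z_1-z_2)^{-2h_2}$ is removed, $\cL_m$ becomes
\[
\frac{z_1^m+z_2^m}{2}\,\Theta-\frac{z_1^m-z_2^m}{z_1-z_2}\,\nabla+(\text{an element of }I).
\]
This operator maps $\phi$ into $I\phi+S\nabla\phi$ and preserves that space, with coefficients independent of the sign. Setting $z_1=1$ gives (\ref{AB}). Formula (\ref{wronsk}) follows from the Wronskian identity
\[
f_-(z\partial_z+\beta_+)f_+-f_+(z\partial_z+\beta_-)f_-=P_d(1-z)^{2t-2}.\qedhere
\]
\end{proof}

\subsection{Hypergeometric series modulo $\ell$}
The letters $Q,Q'$ always denote powers $\ell^i$ with $i\geq1$. For $y\in R$, let $[y]_Q$ be the integer in $[0,Q)$ with $y+[y]_Q\in QR$. Say that $m$ \emph{passes $y$ at $Q$} if the residue of $m$ modulo $Q$ exceeds $[y]_Q$. The number of multiples of $Q$ among the factors of $(y)_m$ is $\lfloor m/Q\rfloor+1$ if $m$ passes $y$, and $\lfloor m/Q\rfloor$ otherwise.

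Consider a quotient with equally many symbols $(y)_m$ above and below, where $m!=(1)_m$. Its $\ell$-adic valuation is a sum over all $Q$. The \emph{contribution} of $Q$ is the number of upper entries that $m$ passes at $Q$, minus the number of lower ones. The entry $1$ is never passed.

Let $\rho_Q=qQ^{-1}\in(\Z/p\Z)^\times$. A \emph{parameter} is a number $y=jt+i$ with $i,j\in\Z$, $0<|j|<p$ and $|i|\leq2$. Its \emph{class at $Q$} is the residue $\nu\in\{1,\dots,p-1\}$ of $j\rho_Q$. Since $\ell>10pq$, we have
\begin{equation}\label{position}
[y]_Q=\frac{\nu Q}{p}-y,\qquad |y|<\frac{Q}{5p}.
\end{equation}
So parameters of different classes are passed in the order of their classes. Also $[y]_{Q'}>2Q$ for $Q'>Q$, so these powers contribute nothing when $m\leq2Q$.

For $1\leq\nu\leq p-1$, fix a multiple $m_\nu$ of $Q/\ell$ within $Q/(10p)$ of $(\nu-\frac12)Q/p$. At $Q$, it passes exactly the parameters of class less than $\nu$. For $m=m_\nu$, the powers below $Q$ contribute nothing.

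\begin{lemma}\label{nonpal}
Assume that the series below have coefficients in $R$ modulo the stated power of $z$.
\begin{enumerate}
\item Let $\kappa$, $\alpha$ and $\gamma=1+\alpha-\kappa$ be parameters, with $\kappa$ of class $1$ at $Q$, and let $N=[\alpha]_Q$. Then $F(\alpha,\kappa;\gamma;z)$ is not congruent modulo $(\ell,z^N)$ to an $N$-palindromic polynomial.
\item Let $\rho_Q=\pm1$. Then $K=(1-z)^{1-2t}F_{1-t,P_2}F_{1-t,-P_2}$ is not congruent modulo $(\ell,z^Q)$ to a $(Q-1)$-palindromic polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An $N$-palindromic polynomial is $(1+z)^N$ times a polynomial of degree at most $N/2$ in $z/(1+z)^2$. Also $(1+z)^{\alpha+N}\equiv1$ modulo $(\ell,z^Q)$. By (\ref{quad}), a congruence would force $\ell$ to divide $(\alpha)_{2m}/(m!(\gamma)_m)$ whenever $N/2<m<N$.

Let $\nu$ be the class of $\alpha$. Then $\gamma$ has class $\nu-1$, so $\nu\geq2$, and $m=m_\nu$ lies in this range. Each power below $Q$ divides as many factors of $(\alpha)_{2m}$ as of $m!(\gamma)_m$. The power $Q$ divides exactly one factor of each, and higher powers divide none. So the quotient is a unit, a contradiction.

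(2) Pfaff's transformation and Bailey's product formula \cite{Ba} give
\[
K=\frac1{1-z}\sum_{m\geq0}\frac{(t)_m(1-t)_m(\frac12)_m}{(2t)_m(2-2t)_m\,m!}\left(\frac{-4z}{(1-z)^2}\right)^m.
\]
A $(Q-1)$-palindromic polynomial is $(1-z)^{Q-1}$ times a polynomial of degree at most $(Q-1)/2$ in $z/(1-z)^2$, and $(1-z)^Q\equiv1$ modulo $(\ell,z^Q)$. So a congruence would force $\ell$ to divide the coefficients with $Q/2<m<Q$.

Take $m=m_{p-1}$. The entries $t,1-t$ have classes $1,p-1$ in some order, the entries $2t,2-2t$ have classes $2,p-2$, and $[\frac12]_Q=(Q-1)/2$. Thus $m$ passes two upper and two lower entries at $Q$. No other power contributes, so this coefficient is a unit.
\end{proof}

\section{Construction of the exceptional extensions}

\subsection{Characteristic zero}
Let $p\in\{12,30\}$, and put $a=7$ or $a=11$ respectively.

\begin{proposition}\label{zero}
Over any field of characteristic $0$, the space $U_\F$ has a simple extension structure, unique up to a unique rescaling. Its structure constants can be chosen in $\Q$. We have $C_{a,1}^a\neq0$ and $C_{aa}^a\neq0$, and for $p=30$ also $C_{11,19}^{11}\neq0$.
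\end{proposition}

\begin{proof}
First let $\F=\C$. The modules $L_\C(c,h_s)$ span a braided fusion category with the fusion rules of $\widehat{\mathfrak{sl}}_2$ at level $p-2$ \cite{W}, \cite{H}. Such a category is a semisimplified Temperley--Lieb category whose Kauffman variable has a primitive $p$-th root of unity as its fourth power. The subcategory with odd labels depends only on this root \cite{FK}, \cite{EM}. All primitive $p$-th roots are Galois conjugate. So this subcategory is equivalent to the integer spin subcategory for $L_{\mathfrak{sl}_2}(p-2,0)$, by a semilinear braided equivalence preserving the labels.

By \cite{HKL} and Lemma \ref{simple}, simple extension structures correspond to commutative algebra structures on $\bigoplus_{s\in E}L_\C(c,h_s)$ whose pairing to the unit object is nondegenerate. By \cite[Section 6]{KO} and \cite{DL}, the affine category contains exactly one such algebra. It is $L_{\mathfrak g}(1,0)$, with $\mathfrak g=\mathfrak{sp}_4$ or $\mathfrak g_2$. This proves existence and uniqueness up to rescaling.

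The algebra $L_{\mathfrak g}(1,0)$ is generated by $\mathfrak g=\mathfrak{sl}_2\oplus\mathfrak m$, where $\mathfrak m$ is the irreducible $\mathfrak{sl}_2$-module of dimension $a$. The pair $(\mathfrak g,\mathfrak{sl}_2)$ is not symmetric. Hence $C_{aa}^a\neq0$, and no nontrivial rescaling is an automorphism. For $p=30$, the summands $1$ and $11$ generate the algebra, so they do not form a subalgebra and $C_{11,11}^{19}\neq0$. Invariance of the pairing gives $C_{11,19}^{11}\neq0$. Finally, $C_{a,1}^a=1$.

The torus of rescalings acts freely, so the weights of the nonzero structure constants generate its character group. For each $s\in E\setminus\{1\}$, choose a Laurent monomial in these constants of weight $\mu_s$. Exactly one simple structure over $\C$ makes all these monomials equal to $1$. It is fixed by $\operatorname{Aut}(\C)$, so it is defined over $\Q$.

A simple structure over any $\F$ of characteristic $0$ is defined over a finitely generated subfield, which embeds in $\C$. Rescaling by the values of the monomials turns it into the rational structure.
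\end{proof}

We fix this rational structure and denote its constants by $C_{ab}^d$ from now on.

\begin{remark}
The algebra $U_\C$ is of CFT type and has no weight one vectors, so it is self-dual. Its categorical dimension is a Galois conjugate of a positive number. Hence it is rational and $C_2$-cofinite \cite{Mc}, and by \cite{CIZ} its modular invariant has type $E_6$ or $E_8$. Thus $U_\C$ has all the properties required in \cite{ADL}. We make no claim about rationality in positive characteristic.
\end{remark}

\subsection{Integrality of intertwining operators}
Here $p\geq4$, $q\geq3$ and $\ell>10pq$. We begin by locating the first level at which a denominator can occur.

\begin{lemma}\label{digits}
Let $(a,b,d)$ be admissible, and let $n$ be least with $u_n\notin M^d$. Suppose that $h_d+n\equiv h_e\pmod\ell$ with $(a,b,e)$ admissible, and that $L_{-1}^{(m)}v_a\in M^a$ for $m=1,\ell,\dots,Q/\ell$. Then $h_d+n\equiv h_e\pmod Q$. If $Q>\ell$ and this congruence fails modulo $\ell Q$, then $\ell u_n\in M^d$.
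\end{lemma}

\begin{proof}
Put $y=h_d+n-h_a-h_b$ and $y'=h_e-h_a-h_b$. For $m$ as stated, write $L_{-1}^{(m)}v_a=Xv_a$ with $X\in\N$. By (W2) and the $L_{-1}$-derivative property, $\binom ym-\pi_{X,1}(h_d+n)$ annihilates $u_n$ modulo $M^d$. The same computation for $(a,b,e)$ at level $0$ gives $\binom{y'}m=\pi_{X,1}(h_e)$. So some element of
\[
\binom ym-\binom{y'}m+(y-y')R
\]
annihilates $u_n$ modulo $M^d$. This element is not a unit, whence $\binom ym\equiv\binom{y'}m\pmod\ell$. Lucas's theorem gives $y\equiv y'\pmod Q$.

For the last assertion take $m=Q/\ell$. In the sum
\[
\binom ym-\binom{y'}m=\sum_{i=1}^m\binom{y-y'}i\binom{y'}{m-i},
\]
the term $i=m$ has valuation $1$ and the others have valuation at least $2$. As $\ell^2$ divides $y-y'$, the annihilating element has valuation $1$.
\end{proof}

\begin{lemma}\label{first}
Suppose that $u_m^{21}\in M^2$ for $m=1,\ell,\dots,Q/\ell$, and let $n$ be least with $u_n^{ds}\notin M^d$. Then either $Q$ divides $n$, or $2s-d$ is a label and $n\equiv[x_{ds}]_Q\pmod Q$. If $n=[x_{ds}]_Q$, then $\ell u_n^{ds}\in M^d$.
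\end{lemma}

\begin{proof}
By (\ref{bpz}), $h_d+n\equiv h_e\pmod\ell$ for $e=d$ or $e=2s-d$. We check that $e$ can be taken to be a label. If $s=1$, then $nu_n^{21}=L_{-1}u_{n-1}^{21}$, so $\ell$ divides $n$ and we may take $e=d$.

Let $s=p-1$, and put $h(P)=(P^2-(t-1)^2)/4t$. Then $h_{p-1}=h(t-q+1)$ and $h_p=h(q-1)$. The Verma module of weight $h_{p-1}$ has a singular vector $Xv_{p-1}$ at level $q-1$, with $X=L_{-1}^{q-1}+\cdots$. The formula of \cite{BS} shows that $X\in\N$. The Feigin--Fuchs formula \cite[Chapter 8]{DMS} gives
\[
\pi_{1,X}(\eta)=\pm\prod_j\bigl(\eta-h(P_2+j)\bigr),\qquad j=2-q,\,4-q,\dots,\,q-2.
\]
By (W2), $\pi_{1,X}(h_d+n)$ is not a unit. On the other hand,
\[
h_p-h(P_2+j)=\frac{(q-j-2t)(q+j-2+2t)}{4t}
\]
is a unit, since $p$ times either factor of the numerator is a nonzero integer of absolute value less than $\ell$. So $e\neq p$.

Lemma \ref{digits} now gives the first assertion. If $n=[x_{ds}]_Q$, then $n+x_{ds}$ is $Q$ times a unit by (\ref{position}). The second assertion follows from (\ref{bpz}) if $Q=\ell$, and from Lemma \ref{digits} if $Q>\ell$.
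\end{proof}

\begin{theorem}\label{integral}
Let $p\geq4$ and $q\geq3$ be coprime, and let $\ell>10pq$ be prime.
\begin{enumerate}
\item If $\rho_Q=\pm1$ for all $Q\leq\ell^k$, where $k\geq1$, then $u_n^{ds}\in M^d$ for all labels $d=s\pm1$ and all $n\leq\ell^k$.
\item All the operators $\Phi_{ds}$ are integral if and only if {\rm(\ref{good})} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose not. Let $n\leq\ell^k$ be least such that $u_n^{ds}\notin M^d$ for some $d,s$, and let $Q$ be least with $Q\geq n$. Lemma \ref{first} applies. So either $n=Q$, or $n=[x_{ds}]_Q$ and $2s-d$ is a label. By minimality and (W2), all the series in (\ref{psi}) have coefficients in $R$ modulo $z^n$.

Let $\Lambda$ be the $R$-module spanned by the level $n$ part of $M^d$ and the vectors $u_n^{d,d\pm1}$. By Nakayama's lemma there is a nonzero $R$-linear map $\lambda:\Lambda\to\F_\ell$ vanishing on $\Lambda\cap M^d$. For $m<n$ we can write $u_m^{sb}=Xv_s$ with $X\in\N$. By (W2), the coefficient of $z^m$ in $G^n_{dsb}$ is $\pi_{1,X}(h_d+n)u_n^{ds}$ modulo $M^d$. The coefficient of $z^m$ in $\psi_{esb}$ is $\pi_{1,X}(h_e)$. Therefore
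\begin{equation}\label{key}
\lambda(G^n_{dsb})\equiv\lambda(u_n^{ds})\,\psi_{esb}\pmod{z^n}
\end{equation}
whenever $e=s\pm1$ is a label with $h_d+n\equiv h_e\pmod\ell$.

\smallskip
\emph{Case 1: $n=[x_{ds}]_Q$.} Write $s=d+\epsilon$, so that (\ref{key}) holds with $e=d+2\epsilon$. If $d-\epsilon$ is a label, then $x_{ds}-x_{d,d-\epsilon}=-2\epsilon P_d$ is a unit. Lemma \ref{first} then gives $u_n^{d,d-\epsilon}\in M^d$, so $\lambda(G^n_{d,d-\epsilon,d})\equiv0\pmod{z^n}$. We may thus assume that $\lambda(u_n^{ds})=1$. There are three subcases.

(a) Let $\rho_Q=1$, and take $b=e$ in (\ref{key}). By Lemma \ref{exchange}(1) and (\ref{psi}), the series $F_{t,x_{se}}$ is congruent modulo $(\ell,z^n)$ to an $n$-palindromic polynomial. Here $t$ has class $1$ and $t+x_{se}=x_{ds}$. This contradicts Lemma \ref{nonpal}(1) with $N=n$.

(b) Let $\rho_Q=-1$ and $1<d<p-1$, and take $b=d$. By (\ref{wronsk}) and (\ref{key}),
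\[
\epsilon P_d\,\lambda(B)\equiv F_{1-t,-\epsilon P_d}\pmod{z^n}.
\]
The left side is $(n-1)$-palindromic. Here $1-t$ has class $1$ and $1-t-\epsilon P_d=1+x_{ds}$. This contradicts Lemma \ref{nonpal}(1) with $N=n-1$.

(c) Let $\rho_Q=-1$ and $d\in\{1,p-1\}$, and let $g$ be as in Lemma \ref{exchange}(2). Then $(Q+q)/p$ is an integer congruent to $t$ modulo $Q$, and $n+g\equiv2t-1\pmod Q$. So $N=n+g$ equals the odd integer $2(Q+q)/p-1$. By (\ref{key}) with $b=d$,
\[
\lambda\bigl((1-z)^{2h_2}G^n_{dsd}\bigr)\equiv(1-z)^{2t-1}\equiv(1-z)^N\pmod{z^n}.
\]
Put $j=qQ/\ell$. Then $g<j<n$, so both $j$ and $N-j$ are less than $n$. By Lemma \ref{exchange}(2), the coefficients of $z^j$ and $z^{N-j}$ agree. As $N$ is odd, $\ell$ divides $\binom Nj$. But $q\leq\lfloor N\ell/Q\rfloor<\ell$, which contradicts Lucas's theorem.

\smallskip
\emph{Case 2: $n=Q$.} If $u_Q^{21}\in M^2$, then Lemma \ref{first} applies with $\ell Q$ in place of $Q$ and gives $n>Q$. So $u_Q^{21}\notin M^2$, and we may take $d=2$. Put $\lambda_\pm=\lambda(u_n^{2,2\pm1})$. By (\ref{wronsk}) and (\ref{key}) with $e=b=2$,
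\[
P_2\,\lambda(B)\equiv(\lambda_+-\lambda_-)K\pmod{z^Q},
\]
where $K$ is the series in Lemma \ref{nonpal}(2). That lemma forces $\lambda_+=\lambda_-$, and so $\lambda(B)=0$. Then (\ref{AB}) gives $\lambda(A)\equiv\lambda_+\pmod{z^n}$. Since $A$ is $n$-palindromic, $\lambda(A)=\lambda_+(1+z^n)$. Now $A(1)=0$ gives $\lambda_+=\lambda_-=0$, contradicting $\lambda\neq0$.

\smallskip
(2) Condition (\ref{good}) says that $\rho_Q=\pm1$ for all $Q$, so it is sufficient by (1). If $\rho=\rho_Q\neq\pm1$, let $b$ be the label with $b\rho=1$ in $\Z/p\Z$. The parameters $t$, $t+P_b$ and $1+P_b$ have classes $\rho$, $\rho+1$ and $1$. Hence the coefficient of $z^{m_2}$ in $F_{t,P_b}$ has valuation $-1$. By (\ref{psi}), $\Phi_{b+1,b}$ is not integral.
\end{proof}

\begin{proposition}\label{all}
Fix $p$ and $q$. For all sufficiently large $\ell$ satisfying {\rm(\ref{good})}, the intertwining operators of all admissible types $(a,b,d)$ are integral.
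\end{proposition}

\begin{proof}
We first show that $L_{-1}^{(n)}v_a\in M^a$ for all $n$, by induction on $a$. The case $a=1$ is trivial. Put $\Phi=\Phi_{a+1,a}$ and $\beta=\beta_{a+1,a}$. Translation covariance gives
\[
\bigl[(z_1-z_2)^{-\beta}\Phi(z_1)e^{z_2L_{-1}}v_a\bigr]_n=\sum_{j=0}^nz_2^{n-j}(z_1-z_2)^jL_{-1}^{(n-j)}u_j^{a+1,a}.
\]
The left side has coefficients in $M^{a+1}$, by induction and Theorem \ref{integral}. Setting $z_1=z_2$ on the right gives $L_{-1}^{(n)}v_{a+1}\in M^{a+1}$.

Now fix $a,b$, and consider the polynomials $\pi_{X,X'}$ with $Xv_a=0$ or $X'v_b=0$. A common root is the weight of the target of a nonzero intertwining operator on $W^a\otimes W^b$. By \cite{W} it is one of the $h_e$ with $(a,b,e)$ admissible. So a power of $\prod_e(\eta-h_e)$ is a $\Q[\eta]$-combination of these polynomials. For large $\ell$ it is an $R[\eta]$-combination.

Suppose that $n$ is least with $u_n\notin M^d$. By (W2), $h_d+n\equiv h_e\pmod\ell$ for one of these $e$. Lemma \ref{digits} applies for every $Q$, so $n=h_e-h_d$. Thus $n$ is bounded independently of $\ell$. For large $\ell$, the form on $M^d$ is unimodular at these finitely many levels. Then (W1) gives $u_n\in M^d$, a contradiction.
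\end{proof}

\subsection{Extensions in positive characteristic}

\begin{theorem}\label{exist}
Let $p\in\{12,30\}$ and $q\equiv\pm1\pmod p$. For all sufficiently large primes $\ell\equiv\pm1\pmod p$ and every field $\F$ of characteristic $\ell$, the space $U_\F$ has a simple extension structure.
\end{theorem}

\begin{proof}
Take $\ell$ so large that Proposition \ref{all} holds, the nonzero $C_{ab}^d$ are units of $R$, and the $h_s$, $s\in E$, are distinct modulo $\ell$. The vertex operator of $U_\Q$ is a sum of normalized intertwining operators with coefficients $C_{ab}^d$. So $M=\bigoplus_{s\in E}M^s$ is a vertex subalgebra over $R$, and $M\otimes_R\F$ is a vertex operator algebra. Let $J$ be the radical of its contravariant form. The quotient by $J$ is $U_\F$, so we must show that $J$ is an ideal.

The adjoint of $\Y(v_a,z)$ of type $(a,b,d)$ is $z^{-2h_a}\Y(v_a,z^{-1})$ of type $(a,d,b)$, which is integral. So $J$ is stable under the modes of the $v_a$. It is also stable under the $L_m$, and hence under all modes.

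The adjoint of $L_{-1}^{(n)}$ is $L_1^n/n!$. This preserves $M$, because $(\operatorname{ad}L_1)^jL_m/j!=\binom{1-m}jL_{m+j}$. So $J$ is stable under all $L_{-1}^{(n)}$, and it is an ideal by skew-symmetry. The quotient is simple by Lemma \ref{simple}.
\end{proof}

\section{Uniqueness and nonexistence of the exceptional extensions}

In this section $p\in\{12,30\}$, and $q\geq2$ is any integer coprime to $p$.

\begin{theorem}\label{unique}
If the characteristic $\ell$ of $\F$ is sufficiently large, then every simple extension structure on $U_\F$ has a unique rescaling whose structure constants are the reductions of the $C_{ab}^d$.
\end{theorem}

\begin{proof}
Suppose there are simple structures over fields $\F_i$, with characteristics tending to infinity, which have no such rescaling. Let $\F_\infty$ be a nonprincipal ultraproduct of the $\F_i$. It has characteristic $0$. In any fixed degree, the Gram matrix of a rational basis of $U_\Q$ is invertible in almost all $\F_i$. So the degreewise ultraproduct of the $U_{\F_i}$ is $U_{\F_\infty}$.

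Each instance of the vertex algebra axioms involves only finitely many degrees. We therefore obtain an extension structure on $U_{\F_\infty}$, which is simple by Lemma \ref{simple}. By Proposition \ref{zero}, it has a rescaling with constants $C_{ab}^d$. These are finitely many equations, so they also hold over almost all $\F_i$, a contradiction.

The rescaling is unique because the weights of the nonzero $C_{ab}^d$ generate the character group of the torus of rescalings.
\end{proof}

\begin{theorem}\label{none}
If the characteristic $\ell$ of $\F$ is sufficiently large and {\rm(\ref{good})} fails, then $U_\F$ has no simple extension structure.
\end{theorem}

\begin{proof}
Let $Q$ be least with $\rho=\rho_Q\neq\pm1$. Then $Q=\ell$, or $Q=\ell^2$ and $\rho_\ell=\pm1$. By Theorem \ref{integral}(1), Lemma \ref{first} applies to $Q$. Hence for all labels $d=s\pm1$,
\begin{equation}\label{pole}
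u_m^{ds}\in M^d\ \text{ for }m<[x_{ds}]_Q,\qquad \ell u_m^{ds}\in M^d\ \text{ for }m=[x_{ds}]_Q.
\end{equation}

Suppose that a simple structure exists. Let $a=7$ for $p=12$ and $a=11$ for $p=30$. Let $d\in\{1,a\}$, or $d=19$ when $p=30$. Define $\varphi(w)=(v_a,\Y(v_a,1)w)$ for $w\in W^d$, so that $\varphi(M^d)\subset R$. By Proposition \ref{zero} and Theorem \ref{unique}, the structure constant of type $(a,d,a)$ is nonzero in $\F$. By (\ref{primary}), the reduction of $\varphi$ therefore factors through $L_\F(c,h_d)$. It follows that, for $u\in W^d$,
\begin{equation}\label{test}
\ell u\in M^d\ \text{ and }\ (u,M^d)\subset R\quad\Longrightarrow\quad\varphi(u)\in R,
\end{equation}
because such an $\ell u$ lies in the radical modulo $\ell$. We contradict (\ref{test}) for each $\rho$.

\smallskip
\emph{Step 1: $p=12$, or $p=30$ and $\rho\neq\pm7$.} Take $d$ from the table below, and put $s=d+1$ and $n=[x_{ds}]_Q$. By (\ref{pole}), (W1) and (\ref{test}), we have $\varphi(u_m^{ds})\in R$ for all $m\leq n$. By (\ref{block}), the number
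\begin{equation}\label{coef}
\frac{(\alpha_1)_n(\alpha_2)_n}{(\gamma)_n\,n!},\qquad \gamma=2-st,\quad\alpha_1=\frac\gamma2,\quad\alpha_2=\frac\gamma2+P_a,
\end{equation}
lies in $R$. Note that $n=[\gamma]_Q+1$. The table lists the coefficients of $t$ modulo $p$ in $(\gamma;\alpha_1,\alpha_2)$, and the classes of these parameters at $Q$.
\[
\begin{array}{c|c|c|c|c}
p&\rho&d&\text{coefficients of }t&\text{classes at }Q\\ \hline
12&5&1&(10;11,6)&(2;7,6)\\
12&7&7&(4;8,3)&(4;8,9)\\
30&11&1&(28;29,10)&(8;19,20)\\
30&13&1&(28;29,10)&(4;17,10)\\
30&17&11&(18;24,5)&(6;18,25)\\
30&19&19&(10;20,1)&(10;20,19)
\end{array}
\]
In each row $\gamma$ has the smallest class at $Q$, so $Q$ contributes $-1$. If $Q=\ell^2$, the classes at $\ell$ are given by the fourth column or by its negative. The class of $\gamma$ then lies between the other two, so $\ell$ contributes $0$. Thus (\ref{coef}) has valuation $-1$, a contradiction.

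\smallskip
\emph{Step 2: $p=30$ and $\rho\in\{7,23\}$.} Let $d=a=11$. Take $(s,b)=(10,9)$ if $\rho=7$, and $(s,b)=(12,13)$ if $\rho=23$. Put $r=[x_{sb}]_Q$. The classes of $(x_{sb},x_{ds})$ at $Q$ are $(3,10)$ and $(1,24)$ respectively, so $2r<[x_{ds}]_Q$. By Lemma \ref{exchange}(1), we can write
\[
\Phi_{ds}(z_1)\Phi_{sb}(z_2)v_b=(z_1z_2)^{\beta_{sb}}(z_1-z_2)^{t/2}\sum_{i,j\geq0}w_{ij}z_1^iz_2^j,
\]
where $w_{ij}=w_{ji}$ and $(w_{ij},M^d)\subset R$.

By (\ref{pole}), $\Phi_{ds}$ maps $M^s$ into $M^d$ in all levels up to $2r$. Applying (\ref{pole}) also to $\Phi_{sb}$, we get $\ell w_{rr}\in M^d$, and $w_{ij}\in M^d$ for all other $i,j\leq r$. By (\ref{test}), $\varphi(w_{ij})\in R$ for all $i,j\leq r$. Define $H$ by
\[
\sum_{i,j}\varphi(w_{ij})z_1^iz_2^j=\bigl((1-z_1)(1-z_2)\bigr)^{(a-1)t/2}H(z_1,z_2).
\]
Then the coefficient of $(z_1z_2)^r$ in $H$ lies in $R$.

Put $\gamma=1+x_{ds}=1+x_{sb}+t$, $\alpha_1=\gamma/2$ and $\alpha_2=\gamma/2+P_a$. The relation $(L_{-1}^2-tL_{-2})v_2=0$ gives, for $\{i,j\}=\{1,2\}$,
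\begin{multline*}
z_i(1-z_i)\partial_i^2H+\bigl(\gamma-t-(\alpha_1+\alpha_2+1-t)z_i\bigr)\partial_iH\\
+t\,\frac{z_i(1-z_i)\partial_iH-z_j(1-z_j)\partial_jH}{z_i-z_j}=\alpha_1\alpha_2H.
\end{multline*}
By \cite{Ka}, \cite{Y}, the unique symmetric power series solution with constant term $1$ is the hypergeometric series ${}_2F_1(\alpha_1,\alpha_2;\gamma;z_1,z_2)$ with Jack parameter $1/t$. In two variables it reads
\[
H=\sum_{m\geq m'\geq0}\frac{t+m-m'}{t}\,\xi_m\,\zeta_{m'}\,(z_1z_2)^{m'}\sum_{i+j=m-m'}\frac{(t)_i(t)_j}{i!\,j!}z_1^iz_2^j,
\]
where
\[
\xi_m=\frac{(\alpha_1)_m(\alpha_2)_m}{(\gamma)_m(1+t)_m},\qquad\zeta_m=\frac{(\alpha_1-t)_m(\alpha_2-t)_m}{(\gamma-t)_m\,m!}.
\]
So the coefficient of $(z_1z_2)^r$ is
\begin{equation}\label{sum}
\sum_{i=0}^r\frac{t+2i}{t}\,\xi_{r+i}\,\zeta_{r-i}\left(\frac{(t)_i}{i!}\right)^2.
\end{equation}
We show that the term $i=0$ has valuation $-1$ and that the other terms lie in $R$. This will be the desired contradiction.

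Note that $r=[\gamma-t]_Q+1$, and that every contribution to $(t)_i/i!$ is nonnegative. The classes at $Q$ of the upper and lower parameters are as follows.
\[
\begin{array}{c|c|c}
\rho&\xi\ (\text{upper};\text{lower})&\zeta\ (\text{upper};\text{lower})\\ \hline
7&(5,22;\ 7,10)&(15,28;\ 3)\\
23&(12,25;\ 23,24)&(2,19;\ 1)
\end{array}
\]
By (\ref{position}), no index up to $2r$ passes a lower parameter of $\xi$ at $Q$. The index $r$ passes the lower parameter of $\zeta$ and nothing else, and smaller indices pass nothing. So $Q$ contributes $-1$ to the term $i=0$, and a nonnegative amount to the other terms. This settles the case $Q=\ell$.

Let $Q=\ell^2$. It remains to find the contribution of $\ell$. Modulo $30$, the coefficients of $t$ in the parameters of $\xi$ are $(5,g';\,1,g)$, and those of $\zeta$ are $(4,g'-1;\,g-1)$. Here $(g,g')=(10,16)$ or $(18,24)$. For either sign of $\rho_\ell$, the contribution to $\zeta_m$ is nonnegative for all $m$, and the contributions to $\xi_r$ and $\zeta_r$ are $0$. If $\rho_\ell=-1$, the contribution to $\xi_m$ is also nonnegative for all $m$, and we are done.

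If $\rho_\ell=1$, the contribution to $\xi_m$ is at least $-1$. Let $i_0$ be the residue of $i$ modulo $\ell$.
\begin{itemize}
\item If $i_0=0$, the contribution to $\xi_{r+i}$ is $0$.
\item If $0<i_0\leq[t]_\ell$, then $r-i$ passes the parameter of class $4$ but not $\gamma-t$. So the contribution to $\zeta_{r-i}$ is $1$.
\item If $i_0>[t]_\ell$, the contribution to $(t)_i/i!$ is $1$.
\end{itemize}
In each case the total is nonnegative. Hence (\ref{sum}) has valuation $-1$.
\end{proof}

Theorem \ref{main} follows from Proposition \ref{zero} and Theorems \ref{exist}, \ref{unique} and \ref{none}.

\begin{remark}\label{bound}
The bound $\ell_0$ cannot be independent of $q$. Suppose that $U_\F$ has a simple structure and that the $h_s$, $s\in E$, are distinct in $\F$. Fix $a\in E\setminus\{1\}$, and let $y_m$ be the component of $(v_a)_{-m-1}v_1$ in $L_\F(c,h_a)$. These vectors are determined by $y_0=v_a$ and
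\[
L_jy_m=\bigl(m-j+(j+1)h_a\bigr)y_{m-j},\qquad j\geq1.
\]
Translation covariance gives
\[
\frac{(v_1,Y(v_a,1)y_m)}{(v_1,Y(v_a,1)v_a)}=\binom{2h_a+m-1}{m}.
\]
By (\ref{primary}), the left side depends only on the images of $c$ and $h_a$ in $\F$. By Lucas's theorem, these images therefore determine the integer $h_a$. So if the extension exists for $q$, it does not exist for $q+p\ell$, although (\ref{good}) is the same condition for both.
\end{remark}

\end{document}
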